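\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TW}{\mathrm{TW}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of the Tracy--Widom index in KPZ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tracy--Widom laws form a family indexed by $\beta>0$, and the member $\beta=2$ describes point-to-point fluctuations in planar Kardar--Parisi--Zhang (KPZ) growth. We ask whether the other members can play the same role, that is, whether last passage percolation and the directed landscape have $\beta$-analogues.

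We show that they do not. If a planar last passage or polymer model with arbitrary independent weights has a Tracy--Widom $\beta$ one-point limit with the usual parabolic profile, then $\beta=2$. The same holds for any spatially mixing directed metric with independent increments and metric composition. Both statements follow from a theorem, valid in every dimension, which determines the Laplace transform of a light-tailed limit law up to bounded factors, given its exponential growth rate. The only limit theorem assumed is one-point convergence in distribution.
\end{abstract}

\section{Introduction}

The universality class of Kardar, Parisi and Zhang~\cite{KPZ} contains many models in which a height is the optimal weight of a directed path in a random medium. In the solvable planar cases, starting with~\cite{BDJ,Joh}, the centered and rescaled passage time from position $x$ at time $s$ to position $y$ at time $t$ converges in law to
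\begin{equation}\label{eq:form}
(t-s)^{\chi}X-\frac{|x-y|^2}{t-s},
\end{equation}
where $\chi=1/3$ and $X$ has the GUE Tracy--Widom law. The joint limit of all these passage times is the directed landscape~\cite{DOV,DV}.

In random matrix theory the GUE law is the case $\beta=2$ of a family $\TW_\beta$, $\beta>0$, constructed in~\cite{RRV}. Much of the surrounding structure deforms with $\beta$, including the Airy line ensemble~\cite{GXZ}. The values $\beta=1$ and $\beta=4$ also occur in last passage percolation (LPP) when the geometry is changed~\cite{BR}. This raises the question of whether some choice of weights, or some continuum directed metric, gives \eqref{eq:form} with $X=\TW_\beta$ for $\beta\neq2$. We know of no earlier answer to it.

In this paper we prove that the answer is no. The obstruction is a constraint on the law of $X$ itself. Consider a model with $d$ spatial dimensions which is independent in time, satisfies a variational formula and decorrelates in space. We show that if \eqref{eq:form} holds and $X$ has a light upper tail, then for some $c>0$
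\begin{equation}\label{eq:main}
\E e^{\lambda X}\asymp\lambda^{-d/(2\chi)}\exp\big(c\lambda^{1/\chi}\big),\qquad\lambda\ge1.
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants. For $\TW_\beta$ the power of $\lambda$ is $-3(\beta-1)/2$, so $\beta=d+1$. For planar polymers and LPP we verify all the structural hypotheses using only independence of the weights and \eqref{eq:form}. The weights need not be identically distributed or integrable, and their laws may vary with the scaling parameter.

The reason for \eqref{eq:main} is as follows. Weight the environment by the exponential of a passage time of duration $t$. The excess weight then concentrates along one thin line, since two distant lines cost more than one. The position of this line is spread over a ball of radius $\sqrt t$, so prescribing its endpoint costs a factor $t^{-d/2}$. We turn this into the statement that $t^{d/2}\E e^{t^\chi X}$ is, up to constants, squared when $t$ is doubled.

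The picture of a single bound line goes back to Kardar~\cite{Kar}, and the factor $t^{-d/2}$ is familiar from Ornstein--Zernike theory~\cite{CIV}. For the directed landscape, the diffusive behavior of the geodesic in the upper tail was proved in~\cite{Liu,GHZ} using its solvable structure. The closest work on general models is by Ganguly and Hegde~\cite{GH}. They obtain the upper tail exponent $3/2$ for LPP from curvature and weak a priori tail bounds. That exponent is shared by all the laws $\TW_\beta$, which differ after rescaling only in the polynomial correction to it. It is this correction that we determine.

Other known results identify the limit from stronger input. Dauvergne and Zhang~\cite{DZ} characterize the directed landscape given all the multi-point laws from a single source. Preliminary preprints of Armstrong and of Bou-Rabee, Yang and Zhang, described in~\cite[Section~1.1]{KSZ}, report convergence to the directed landscape under model-specific assumptions on the weights. We use none of these results. Our conclusion is weaker than theirs, since we do not identify the whole law of $X$. In return it applies to every array of independent weights in the plane, and to continuum metrics about whose joint laws almost nothing is known.

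\subsection*{Outline}
Section~\ref{sec:general} sets up a general class of passage time models and proves \eqref{eq:main} for it (Theorem~\ref{thm:main}). Section~\ref{sec:apps} applies this to the Tracy--Widom family (Corollary~\ref{cor:beta}), to planar polymers and LPP (Theorem~\ref{thm:polymer}), and to directed landscapes (Theorem~\ref{thm:landscape}). It ends with comments on higher dimensions.

\section{A necessary condition on the limit law}\label{sec:general}

Fix $d\ge1$, $\chi\in(0,1)$ and a real random variable $X$. Throughout this section we assume that
\begin{equation}\label{eq:X}
\PP(X>0)>0,\qquad \E e^{\lambda X}<\infty\quad\text{for all }\lambda>0.
\end{equation}

For each $n$ let $\Lambda_n\subset\R^d$ be a countable set of \emph{sites}, such that every point of $\R^d$ is the limit of a sequence $x_n\in\Lambda_n$. A \emph{passage time model} is a family of random variables
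\[
L^n_{s,t}(x,y)\in[-\infty,\infty),\qquad s<t\text{ in }\Z,\quad x,y\in\Lambda_n.
\]
These are understood to be already centered and rescaled. For each $i\in\Z^d$ we fix sites $\hat\imath_n\to i$. Whenever a point of $\Z^d$ appears as an argument of $L^n$, it stands for the corresponding site. We use four hypotheses.

\smallskip\noindent
\textbf{(H1) Superadditivity and independence.} For $r<s<t$ and all sites $x,y,z$,
\[
L^n_{r,t}(x,z)\ge L^n_{r,s}(x,y)+L^n_{s,t}(y,z).
\]
For $t_0<\dots<t_m$ the arrays $L^n_{t_{k-1},t_k}$, $1\le k\le m$, are independent.

\smallskip\noindent
\textbf{(H2) One-point limit.} If $x_n\to x$ and $y_n\to y$, then $L^n_{s,t}(x_n,y_n)$ converges in law to \eqref{eq:form}.

\smallskip\noindent
\textbf{(H3) Variational formula.} For $t_0<\dots<t_m$, $i,j\in\Z^d$ and $\epsilon>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\Big(L^n_{t_0,t_m}(i,j)>\epsilon+\sup\sum_{k=1}^mL^n_{t_{k-1},t_k}(y_{k-1},y_k)\Big)=0.
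\]
The supremum is over sites with $y_0=i$, $y_m=j$ and $|y_k|\le K$ for $0<k<m$.

\smallskip\noindent
\textbf{(H4) Spatial decorrelation.} Fix an integer $u\ge1$, points $a,a'\in\Z^d$ and $H>0$. Put
\[
A=L^n_{s,s+u}(j+a,j),\qquad B=L^n_{s,s+u}(j'+a',j'),
\]
and $q_u(a)=\E\exp\frac12(u^\chi X-|a|^2/u)$. Then
\[
\limsup_{R\to\infty}\ \sup_{s,\ |j-j'|\ge R}\ \limsup_{n\to\infty}\ \E\big[H\wedge e^{(A+B)/2}\big]\le q_u(a)q_u(a'),
\]
where $s\in\Z$ and $j,j'\in\Z^d$.

\smallskip
Hypothesis (H4) holds in particular if two distant passage times become independent, uniformly in their location. No rate is required. The coefficient of the parabola in \eqref{eq:form} is a normalization, since any positive definite quadratic form can be brought to this one by a linear change of the space variable.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:X} and (H1)--(H3). There are $c,C\in(0,\infty)$ such that for all $\lambda\ge1$,
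\begin{equation}\label{eq:weak}
C^{-1}\lambda^{-d/(2\chi)}e^{c\lambda^{1/\chi}}\le\E e^{\lambda X}\le Ce^{c\lambda^{1/\chi}}.
\end{equation}
If (H4) also holds, then the lower bound is sharp:
\begin{equation}\label{eq:strong}
\E e^{\lambda X}\le C\lambda^{-d/(2\chi)}e^{c\lambda^{1/\chi}}.
\end{equation}
\end{theorem}

\begin{remark}
Neither (H3) nor (H4) can be dropped. If $W$ is a Brownian motion, then $W(t)-W(s)-|x-y|^2/(t-s)$ satisfies (H1)--(H3) with $\chi=1/2$ and $X$ Gaussian. It attains the upper bound in \eqref{eq:weak} and violates \eqref{eq:strong}. Subtracting $(t-s)^{1/3}$ from the directed landscape preserves (H1), (H2) and (H4), with $X=\TW_2-1$. This violates the lower bound in \eqref{eq:weak}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For real $t>0$ let
\[
\phi(t)=\E e^{t^\chi X},\qquad\psi(t)=t^{d/2}\phi(t).
\]
The function $\lambda\mapsto\E e^{\lambda X}$ is convex and tends to infinity. Hence $\phi$ is continuous, positive and eventually increasing. With $\lambda=t^\chi$, it therefore suffices to prove the bounds for large integers $t$.

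\medskip\noindent\emph{Step 1: passing to the limit.}
Hypothesis (H2) gives no control of exponential moments at finite $n$, so we work with a subsequential limit. Let $Q_i=i+[-\frac12,\frac12)^d$, and let $L^{n*}_{s,t}(i,j)$ be the supremum of $L^n_{s,t}(x,y)$ over sites $x\in Q_i$, $y\in Q_j$.

We control this supremum by attaching a short independent passage time at each end and comparing with the one-point law of the longer passage time. Comparisons of this kind are used for slow decorrelation in~\cite{CFP} and for passage times between segments in~\cite{BSS}.

\begin{lemma}\label{lem:limit}
Along a subsequence, the variables $L^n_{s,t}(i,j)$ and $L^{n*}_{s,t}(i,j)$ converge jointly in law to real random variables $M_{s,t}(i,j)$ and $M^*_{s,t}(i,j)$. These have the following properties.
\begin{enumerate}
\item[(a)] $M_{s,t}(i,j)$ has the law \eqref{eq:form}, and $M$ is superadditive as in (H1). For $t_0<\dots<t_m$ the pairs of arrays $(M_{t_{k-1},t_k},M^*_{t_{k-1},t_k})$ are independent.
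\item[(b)] Almost surely,
\[
M_{t_0,t_m}(i,j)\le\sup\sum_{k=1}^mM^*_{t_{k-1},t_k}(i_{k-1},i_k),
\]
where the supremum is over $i_0,\dots,i_m\in\Z^d$ with $i_0=i$ and $i_m=j$.
\item[(c)] There is a constant $C_0$ such that for all $s<t$ and $i,j,i',j'$,
\[
\E e^{\frac12(M^*_{s,t}(i,j)+M^*_{s,t}(i',j'))}\le C_0\,\E e^{\frac12(M_{s-1,t+1}(i,j)+M_{s-1,t+1}(i',j'))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b$ with $\PP(X-d/4>-b)>7/8$. Fix $s<t$ and $i,j,i',j'$. By (H2) and compactness of the closed cube, for all large $n$,
\[
\PP\big(L^n_{s-1,s}(i,x)>-b\big)\ge7/8\quad\text{for every site }x\in Q_i.
\]
The same holds for $L^n_{t,t+1}(y,j)$ with $y\in Q_j$, and with $i',j'$ in place of $i,j$.

Let $E_v$ be the event that some sites $x\in Q_i$, $y\in Q_j$, $x'\in Q_{i'}$, $y'\in Q_{j'}$ satisfy
\[
L^n_{s,t}(x,y)+L^n_{s,t}(x',y')>v+4b.
\]
On $E_v$ select the first such quadruple in a fixed enumeration. It is a function of $L^n_{s,t}$, which is independent of $(L^n_{s-1,s},L^n_{t,t+1})$. Given $L^n_{s,t}$, the four passage times joining these sites to $i,j,i',j'$ therefore all exceed $-b$ with probability at least $1/2$. Superadditivity gives
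\begin{equation}\label{eq:attach}
\PP(E_v)\le2\,\PP\big(L^n_{s-1,t+1}(i,j)+L^n_{s-1,t+1}(i',j')>v\big).
\end{equation}

Taking $(i',j')=(i,j)$ shows that $L^{n*}_{s,t}(i,j)$ is bounded above in probability. For large $n$ it is at least $L^n_{s,t}(i,j)$, so it is tight. There are countably many variables, so a jointly convergent subsequence exists. Property (a) follows from (H1) and (H2).

Passing to the limit in \eqref{eq:attach} gives the same inequality for $M^*$ and $M$, with $\ge v$ on the right. Integrating against $\frac12e^{v/2}dv$ proves (c) with $C_0=2e^{2b}$.

For (b), let $S_K$ be the supremum restricted to $|i_k|\le K+d$ for $0<k<m$. Let $S^n_K$ be the same finite maximum formed with $L^{n*}$. For large $n$, $S^n_K$ dominates the supremum in (H3). By the portmanteau theorem,
\[
\PP\big(M_{t_0,t_m}(i,j)>\epsilon+S_K\big)\le\limsup_{n\to\infty}\PP\big(L^n_{t_0,t_m}(i,j)>\epsilon+S^n_K\big).
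\]
Now let $K\to\infty$ and then $\epsilon\to0$.
\end{proof}

Write $u=t-s+2$. By (a), (c) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:box}
\E e^{\frac12(M^*_{s,t}(i,j)+M^*_{s,t}(i',j'))}\le C_0\,\phi(u)\,e^{-(|i-j|^2+|i'-j'|^2)/(2u)}.
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{eq:weak}.}
By (a), for positive integers $s$ and $t$,
\begin{equation}\label{eq:super}
\phi(s+t)\ge\phi(s)\phi(t).
\end{equation}
Fekete's lemma shows that $t^{-1}\log\phi(t)$ converges along the integers to its supremum $c$. Since $\phi$ is unbounded, $c\in(0,\infty]$. Also $\phi(t)\le e^{ct}$ for integer $t$.

Let $u\ge5$ be an integer. Apply (b) with times $0<u-2<2u-4$ and bound the exponential of the supremum by a sum. Independence and \eqref{eq:box} with $(i',j')=(i,j)$ give
\[
\phi(2u-4)\le\sum_{j\in\Z^d}\E e^{M^*_{0,u-2}(0,j)}\,\E e^{M^*_{u-2,2u-4}(j,0)}
\le C_0^2\,\phi(u)^2\sum_{j\in\Z^d}e^{-2|j|^2/u}.
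\]
The last sum is $O(u^{d/2})$. Thus $\psi(2u-4)\le C_1\psi(u)^2$, with $C_1$ independent of $u$. Iterating,
\[
\log\big(C_1\psi(4+2^k(u-4))\big)\le2^k\log\big(C_1\psi(u)\big).
\]
Dividing by $2^k$ and letting $k\to\infty$ yields $c(u-4)\le\log(C_1\psi(u))$. Hence $c<\infty$, and for all real $t\ge1$,
\begin{equation}\label{eq:phi}
C^{-1}t^{-d/2}e^{ct}\le\phi(t)\le Ce^{ct}.
\end{equation}
This is \eqref{eq:weak}.

\medskip\noindent\emph{Step 3: two distant endpoints.}
From now on we assume (H4). The next lemma expresses the fact that the excess weight follows a single line. Its right-hand side involves $\phi(t)$ itself, so that no power of $t$ is lost.

\begin{lemma}\label{lem:two}
There are $\kappa>0$ and $C,t_*<\infty$ such that, for all integers $t\ge t_*$ and all $j,j'\in\Z^d$ with $|j|,|j'|\le\sqrt t$,
\[
\E e^{\frac12(M_{0,t}(0,j)+M_{0,t}(0,j'))}\le C\phi(t)\,e^{-\kappa|j-j'|}.
\]
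\end{lemma}

\begin{proof}
Let $\tau\ge3$ be an integer to be chosen, and put $u=\tau+2$. Define
\[
T_s(i,i';j,j')=\E e^{\frac12(M^*_{s,s+\tau}(i,j)+M^*_{s,s+\tau}(i',j'))}.
\]
By \eqref{eq:box} there is $\Gamma=\Gamma(\tau)\in[e,\infty)$ such that for all $s,j,j'$,
\begin{equation}\label{eq:T1}
\sum_{i,i'}T_s(i,i';j,j')\,e^{|i-j|+|i'-j'|}\le\Gamma.
\end{equation}
We claim that $\tau$ and $R$ can be chosen so that for all $s$,
\begin{equation}\label{eq:T2}
\sum_{i,i'}T_s(i,i';j,j')\le e^{c\tau-1}\qquad\text{whenever }|j-j'|\ge R.
\end{equation}

Fix $a,a'\in\Z^d$, and let $Y$ be the variable whose expectation appears on the right of (c), for $t=s+\tau$, $i=j+a$ and $i'=j'+a'$. We have
\[
\E Y\le\E[H\wedge Y]+\E Y^2/H,\qquad \E Y^2\le\E e^{2u^\chi X}.
\]
Apply (H4) and then let $H\to\infty$. This gives
\[
\limsup_{R\to\infty}\ \sup_{s,\ |j-j'|\ge R}T_s(j+a,j'+a';j,j')\le C_0\,q_u(a)q_u(a').
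\]
We may sum this over $a$ and $a'$, since \eqref{eq:box} provides a summable dominating function. Note that $q_u(a)=\phi(2^{-1/\chi}u)e^{-|a|^2/(2u)}$. By \eqref{eq:phi}, for large $\tau$ the sum of the right-hand sides is at most
\[
Cu^d\exp\big(2^{1-1/\chi}cu\big),
\]
with $C$ independent of $\tau$. Since $c>0$ and $\chi<1$, this is smaller than $e^{c\tau-1}$ when $\tau$ is large. Fix such a $\tau$. Then \eqref{eq:T2} holds for some $R$.

Now put $D=|j-j'|$, $\epsilon=1/(2\log\Gamma)$ and $m=\lfloor\epsilon D\rfloor$. If $m=0$, the lemma follows from the Cauchy--Schwarz inequality, so assume $m\ge1$. As $D\le2\sqrt t$, we can choose $t_*$ so that $m\tau\le t-1$. Let $t_k=t-k\tau$ and $(i_0,i_0')=(j,j')$.

Apply (b) to both passage times, with intermediate times $t_m<\dots<t_1$. By independence, the expectation in the lemma is at most
\begin{equation}\label{eq:chain}
\sum_{(i_k,i_k')_{k=1}^m}\ \prod_{k=1}^mT_{t_k}(i_k,i_k';i_{k-1},i_{k-1}')\ \E e^{\frac12(M^*_{0,t_m}(0,i_m)+M^*_{0,t_m}(0,i_m'))}.
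\end{equation}
By \eqref{eq:box}, \eqref{eq:super} and \eqref{eq:phi}, the last factor is at most
\[
C_0\,\phi(t_m+2)\le\frac{C_0\,\phi(t)}{\phi(m\tau-2)}\le C(m\tau)^{d/2}e^{-cm\tau}\phi(t).
\]

It remains to sum the products of the $T$'s, and we split the sequences into two classes. Those with $|i_k-i_k'|\ge R$ for all $0\le k<m$ contribute at most $e^{(c\tau-1)m}$, by \eqref{eq:T2}. Every other sequence satisfies
\[
\sum_{k=1}^m\big(|i_k-i_{k-1}|+|i_k'-i_{k-1}'|\big)\ge D-R.
\]
By \eqref{eq:T1}, these contribute at most $e^{R-D}\Gamma^m\le e^{R-D/2}$. Therefore \eqref{eq:chain} is at most
\[
C(m\tau)^{d/2}\big(e^{-m}+e^{R-D/2}\big)\phi(t).
\]
Since $\epsilon\le1/2$, the lemma follows with $\kappa=\epsilon/2$.
\end{proof}

\medskip\noindent\emph{Step 4: proof of \eqref{eq:strong}.}
Let $t\ge t_*$ be an integer. Put $I=\{j\in\Z^d:|j|\le\sqrt t\}$ and $Y_j=e^{M_{0,t}(0,j)}$. By (a) and Lemma~\ref{lem:two},
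\[
\E\sum_{j\in I}Y_j\ge e^{-1}|I|\phi(t),\qquad\E\Big(\sum_{j\in I}Y_j^{1/2}\Big)^2\le C|I|\phi(t).
\]
Since $\sum_jY_j\le(\max_jY_j)^{1/2}\sum_jY_j^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\E\max_{j\in I}Y_j\ge C^{-1}|I|\phi(t).
\]
Let $J$ be the first maximizer in a fixed ordering of $I$. The pair $(J,Y_J)$ is independent of $M_{t,2t}$, so superadditivity gives
\[
\phi(2t)\ge\E\big[Y_J\,e^{M_{t,2t}(J,0)}\big]\ge e^{-1}\phi(t)\,\E Y_J\ge C^{-1}t^{d/2}\phi(t)^2.
\]
Thus $\psi(2t)\ge\psi(t)^2/C_2$ for all integers $t\ge t_*$. Iterating,
\[
\log\big(\psi(2^kt)/C_2\big)\ge2^k\log\big(\psi(t)/C_2\big).
\]
Dividing by $2^k$ and letting $k\to\infty$ gives $\psi(t)\le C_2e^{ct}$. This is \eqref{eq:strong}.
\end{proof}

\section{Rigidity in KPZ growth models:\\ examples and applications}\label{sec:apps}

We first restate Theorem~\ref{thm:main} in terms of tail probabilities. We then check its hypotheses for lattice models and for continuum metrics.

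\subsection{The Tracy--Widom family}
Dumaz and Vir\'ag~\cite{DuV} proved that for every $\beta>0$, as $s\to\infty$,
\begin{equation}\label{eq:DuV}
\PP(\TW_\beta>s)=s^{-3\beta/4+o(1)}\exp\big(-\tfrac23\beta s^{3/2}\big).
\end{equation}
The following corollary applies to any tail of this shape.

\begin{corollary}\label{cor:beta}
Let $X=Y+\mu$, where $\mu\in\R$ and
\[
\PP(Y>s)=s^{-\alpha+o(1)}e^{-\gamma s^\eta}\qquad\text{as }s\to\infty,
\]
for some $\alpha\in\R$, $\gamma>0$ and $\eta>1$. If (H1)--(H3) hold, then
\[
\eta=\frac1{1-\chi},\qquad\mu=0,\qquad\frac\eta2\le\alpha\le\frac{(d+1)\eta}2.
\]
If (H4) also holds, then $\alpha=(d+1)\eta/2$.

In particular, suppose that $X$ has the law of $\theta\,\TW_\beta+\mu$ with $\theta>0$. Then (H1)--(H3) force $\chi=1/3$, $\mu=0$ and $1\le\beta\le d+1$, and (H1)--(H4) force $\beta=d+1$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:X} holds, and $\E e^{\lambda Y}=\lambda\int_\R e^{\lambda s}\PP(Y>s)\,ds$. On $(0,\infty)$ the concave function $\lambda s-\gamma s^\eta$ is maximal at $s_\lambda=(\lambda/\gamma\eta)^{1/(\eta-1)}$. Its maximum is $c'\lambda^{\eta/(\eta-1)}$ for some $c'>0$.

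On $[s_\lambda/2,2s_\lambda]$ its second derivative is of order $-s_\lambda^{\eta-2}$, and $s^{-\alpha+o(1)}=s_\lambda^{-\alpha+o(1)}$. This interval thus contributes $s_\lambda^{1-\eta/2-\alpha+o(1)}\exp(c'\lambda^{\eta/(\eta-1)})$ to the integral. By concavity, the rest of the line contributes an amount smaller by a factor exponential in $s_\lambda^\eta$. Hence
\[
\E e^{\lambda X}=\lambda^{(\eta/2-\alpha)/(\eta-1)+o(1)}\exp\big(c'\lambda^{\eta/(\eta-1)}+\mu\lambda\big).
\]

We compare this with \eqref{eq:weak}. The leading terms give $\eta/(\eta-1)=1/\chi$ and $c'=c$. Then $\mu\lambda=O(\log\lambda)$, so $\mu=0$. The powers of $\lambda$ give $-d\eta/2\le\eta/2-\alpha\le0$, and \eqref{eq:strong} makes the first inequality an equality. For the last assertion, \eqref{eq:DuV} gives $\eta=3/2$ and $\alpha=3\beta/4$.
\end{proof}

A nondegenerate Gaussian law has $\eta=2$ and $\alpha=1$. So (H1)--(H4) also exclude Gaussian limits, in every dimension.

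\subsection{Directed polymers and last passage percolation}
Let $V=\{(x,k)\in\Z^2:x+k\text{ even}\}$. A directed path in $V$ takes steps $(\pm1,1)$. For each $n$ let $(w^n_v)_{v\in V}$ be independent real random variables with arbitrary laws. The weight $w^n(\pi)$ of a path is the sum of $w^n_v$ over its vertices other than the first. The free energy and the last passage time from $p$ to $q$ are
\[
F_n(p,q)=\log\sum_{\pi:p\to q}e^{w^n(\pi)},\qquad G_n(p,q)=\max_{\pi:p\to q}w^n(\pi).
\]
The inverse temperature is absorbed into the weights.

We allow a general rescaling. It is specified by an even time unit $N_n>0$, an even drift $v_n$, a space unit $W_n\to\infty$, a height unit $\sigma_n>0$ and a deterministic centering $g_n:V\to\R$. Let $\Lambda_n=2\Z/W_n$. For sites $x,y$ put
\[
p=(W_nx+v_ns,\ N_ns),\qquad q=(W_ny+v_nt,\ N_nt),
\]
and define
\begin{equation}\label{eq:scale}
L^n_{s,t}(x,y)=\frac{F_n(p,q)-g_n(q)+g_n(p)}{\sigma_n}.
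\end{equation}
For polymers we assume that $\sigma_n/\log W_n\to\infty$, which holds for any power-law scaling. For LPP we replace $F_n$ by $G_n$ and make no such assumption.

\begin{theorem}\label{thm:polymer}
Suppose that a polymer or LPP model as above satisfies (H2), with $X$ as in \eqref{eq:X}. Then it satisfies (H1), (H3) and (H4), and for some $c>0$,
\[
\E e^{\lambda X}\asymp\lambda^{-1/(2\chi)}e^{c\lambda^{1/\chi}},\qquad\lambda\ge1.
\]
In particular, if $X$ has the law of $\theta\,\TW_\beta+\mu$ with $\theta>0$, then $\beta=2$, $\chi=1/3$ and $\mu=0$.
\end{theorem}

\begin{proof}
Hypothesis (H1) follows by concatenating paths, and because $L^n_{s,t}$ uses only the rows $N_ns<k\le N_nt$.

For (H3) and (H4) it is enough to treat polymers. Indeed, given an LPP model, multiply $w^n$, $g_n$ and $\sigma_n$ by a constant so large that the new height unit exceeds $n(N_n+\log W_n)$. There are at most $2^{N_n(t-s)}$ paths between the two endpoints. So the resulting polymer array differs from the LPP array by at most $(t-s)/n$, and such errors do not affect (H2)--(H4).

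Put $\zeta_{s,t}=\exp(\sigma_nL^n_{s,t})$. Then
\[
\zeta_{r,t}(x,z)=\sum_y\zeta_{r,s}(x,y)\zeta_{s,t}(y,z).
\]
For $x\le x'$ and $y\le y'$, exchanging the tails of two paths at their first common vertex, as in~\cite{GV}, gives
\begin{equation}\label{eq:LGV}
\zeta(x,y)\zeta(x',y')-\zeta(x,y')\zeta(x',y)=\zeta^{(2)}\ge0.
\end{equation}
Here $\zeta^{(2)}$ is the part of the product $\zeta(x,y)\zeta(x',y')$ coming from vertex-disjoint pairs of paths.

\medskip\noindent\emph{Proof of (H3).}
Let $r=t_0$, $t=t_m$, and let $s$ be one of the intermediate times. Take an integer $K>|i|+|j|$, identified as usual with a site. For $y\ge K$, \eqref{eq:LGV} gives
\begin{align*}
\zeta_{r,s}(i,y)\,\zeta_{r,s}(K,K)&\le\zeta_{r,s}(i,K)\,\zeta_{r,s}(K,y),\\
\zeta_{s,t}(y,j)\,\zeta_{s,t}(K,K)&\le\zeta_{s,t}(K,j)\,\zeta_{s,t}(y,K).
\end{align*}
Multiply these and sum over $y\ge K$. We find that paths lying at or to the right of $K$ at time $s$ carry at most a fraction $e^{\sigma_n\Delta}$ of $\zeta_{r,t}(i,j)$, where
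\begin{align*}
\Delta={}&L^n_{r,s}(i,K)+L^n_{s,t}(K,j)+L^n_{r,t}(K,K)\\
&-L^n_{r,s}(K,K)-L^n_{s,t}(K,K)-L^n_{r,t}(i,j).
\end{align*}
By (H2), all six terms are finite with probability tending to one. The limit laws of the first two are shifted by amounts of order $-K^2$, and those of the other four do not depend on $K$. Hence $\Delta\le-1$ with probability tending to one as $n\to\infty$ and then $K\to\infty$.

The same argument applies on the left and at every intermediate time. Outside an event of vanishing probability, at least half of $\zeta_{r,t}(i,j)$ therefore comes from paths whose intermediate positions lie in $[-K-1,K+1]$. There are at most $((K+1)W_n+1)^{m-1}$ such sequences of positions. The logarithm of this number is $o(\sigma_n)$, which proves (H3).

\medskip\noindent\emph{Proof of (H4).}
We may assume $j'\ge j+R$ and $R>|a|+|a'|$. Apply \eqref{eq:LGV} to the two passage times $A$ and $B$ of (H4). Let $E$ be the event that $A$ and $B$ are finite and
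\[
L^n_{s,s+u}(j+a,j')+L^n_{s,s+u}(j'+a',j)\le A+B-1.
\]
By (H2), $\limsup_n\PP(E^c)\le\delta(R)$, where $\delta(R)\to0$ does not depend on $s,j,j'$. On $E$ we have $\zeta^{(2)}\ge(1-e^{-\sigma_n})e^{\sigma_n(A+B)}$. For large $n$ the function $\Phi(z)=H\wedge z^{1/(2\sigma_n)}$ is nondecreasing and concave on $[0,\infty)$, and
\begin{equation}\label{eq:disj}
\E\big[H\wedge e^{(A+B)/2}\big]\le(1+o(1))\,\E\Phi(\zeta^{(2)})+H\,\PP(E^c).
\end{equation}

We now make the two paths independent, by the duplication method of van den Berg and Kesten~\cite{BK}. Let $w'$ be an independent copy of the weights. For a set $S$ of vertices, define $\zeta^{(2)}_S$ like $\zeta^{(2)}$, except that the second path uses $w'_v$ at the vertices $v\in S$.

Fix $v\notin S$ and condition on all weights at other vertices. Put $\xi=e^{w^n_v}$ and $\xi'=e^{w'_v}$. Two disjoint paths cannot both visit $v$, so there are $z_0,z_1,z_2\ge0$ with
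\[
\zeta^{(2)}_S=z_0+(z_1+z_2)\xi,\qquad\zeta^{(2)}_{S\cup\{v\}}=z_0+z_1\xi+z_2\xi'.
\]
The second variable is a convex combination of two copies of the first. By concavity,
\[
\E\Phi(\zeta^{(2)}_S)\le\E\Phi(\zeta^{(2)}_{S\cup\{v\}}).
\]
Only finitely many vertices are involved. After adding all of them to $S$ and dropping the disjointness constraint, we obtain
\[
\E\Phi(\zeta^{(2)})\le\E\big[H\wedge e^{(A+B')/2}\big],
\]
where $B'$ is a copy of $B$ independent of $A$. By (H2), the right-hand side converges to a limit that is at most $q_u(a)q_u(a')$. Together with \eqref{eq:disj} this proves (H4).

The remaining assertions are Theorem~\ref{thm:main} and Corollary~\ref{cor:beta} with $d=1$.
\end{proof}

The case $\beta=2$ does occur. Take LPP with mean one exponential weights, and
\[
N_n=2n,\quad v_n=0,\quad W_n=2N_n^{2/3},\quad\sigma_n=2N_n^{1/3},\quad g_n(x,k)=2k.
\]
Then $L^n$ converges in law to the directed landscape, uniformly on compact sets~\cite{DV}. In particular (H2) holds with $X=\TW_2$.

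\subsection{Directed landscapes}
The directed landscape is defined in~\cite{DOV} by independent increments, metric composition and the law of its fixed-time increments. We keep the first two properties and prescribe only the one-point law.

Call a random continuous function $\mathcal M(x,s;y,t)$, defined for $x,y\in\R$ and $s<t$, a \emph{$\beta$-landscape} if it has the following properties.
\begin{enumerate}
\item Its increments $\mathcal M(\cdot,s;\cdot,t)$ over non-overlapping time intervals are independent.
\item For $r<s<t$, almost surely, for all $x$ and $z$,
\[
\mathcal M(x,r;z,t)=\sup_y\big[\mathcal M(x,r;y,s)+\mathcal M(y,s;z,t)\big].
\]
\item For some $\theta>0$, each $\mathcal M(x,s;y,t)$ has the law \eqref{eq:form} with $\chi=1/3$ and $X=\theta\,\TW_\beta$.
\end{enumerate}
Call it \emph{spatially decorrelating} if the constant sequence $L^n_{s,t}(x,y)=\mathcal M(x,s;y,t)$ satisfies (H4). This is the case, for example, if $\mathcal M$ is stationary and each increment is mixing under spatial shifts.

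\begin{theorem}\label{thm:landscape}
A spatially decorrelating $\beta$-landscape exists if and only if $\beta=2$. No $\beta$-landscape of any kind exists for $\beta<1$ or $\beta>2$.
\end{theorem}

\begin{proof}
Take $\Lambda_n=\mathbb Q$, with each integer representing itself. Hypotheses (H1) and (H2) are immediate. By property (2) and continuity, the supremum in (H3) increases almost surely to $\mathcal M(i,t_0;j,t_m)$ as $K\to\infty$, so (H3) holds. Corollary~\ref{cor:beta} gives $1\le\beta\le2$, and it gives $\beta=2$ under (H4).

Conversely, the directed landscape is a $2$-landscape~\cite{DOV}. Exponential LPP satisfies (H4) by Theorem~\ref{thm:polymer}. The expectation in (H4) is that of a bounded continuous function of two passage times, so the property passes to the limit.
\end{proof}

We do not know whether the decorrelation assumption can be removed in the range $1\le\beta<2$.

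\subsection{Higher dimensions}
For $d\ge2$ we do not verify (H2)--(H4) for any lattice model, so Theorem~\ref{thm:main} is only a criterion there. It does constrain the limit law, should one exist. If its upper tail has the form considered in Corollary~\ref{cor:beta}, then necessarily
\[
\PP(X>s)=s^{-\frac{d+1}{2(1-\chi)}+o(1)}\exp\big(-\gamma s^{1/(1-\chi)}\big).
\]
The tail of a single passage time then determines both the fluctuation exponent and the dimension. For $d=1$ and $\chi=1/3$ the prefactor is $s^{-3/2+o(1)}$, which is that of the GUE law.

\end{document}
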